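\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\He}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\Oba}{\overline\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[Quasilinear equations in Carnot groups]{Comparison and non-uniqueness for quasilinear equations in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
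Manfredi and Mukherjee asked whether the comparison principle of Barles and Busca, for quasilinear equations that are elliptic in the direction of the gradient, extends to Carnot groups. We show that the answer is negative in every non-abelian Carnot group, even for real analytic solutions and coefficient matrices close to the identity. In the first Heisenberg group we determine exactly which equations of this class satisfy the comparison principle. By means of intrinsic metrics and Monge solutions of the eikonal equation, we also prove comparison in all Carnot groups for the infinity Laplacian with a bias or with a drift.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\G$ be a Carnot group with horizontal frame $X_1,\dots,X_m$. This paper deals with the equation
\begin{equation}\label{eq}
-\Tr\big(A(Xu)X^2u\big)+H(Xu)=0\quad\text{in }\Omega,
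\end{equation}
where $\Omega\subset\G$ is a bounded open set, $Xu$ is the horizontal gradient and $X^2u$ is the symmetrized horizontal Hessian. We always assume that $A$ and $H$ are continuous in $\R^m\setminus\{0\}$, that $A(\xi)$ is symmetric and positive semidefinite, and that
\begin{equation}\label{structure}
\ip{A(\xi)\xi}{\xi}>0,\qquad A(t\xi)=A(\xi),\qquad H(t\xi)=tH(\xi)\qquad(\xi\ne0,\ t>0).
\end{equation}
We say that \emph{the comparison principle holds} if, for every such $\Omega$, any viscosity subsolution $u\in C(\Oba)$ and supersolution $v\in C(\Oba)$ with $u\le v$ on $\partial\Omega$ satisfy $u\le v$ in $\Omega$.

The model cases are the normalized $p$-Laplacian and the infinity Laplacian. In the Euclidean space, uniqueness for the latter is due to Jensen \cite{J}. Barles and Busca \cite{BB} then found a proof which needs no variational structure and covers general equations that are elliptic in the gradient direction. In Carnot groups, comparison has been proved for particular variational equations: see Bieske \cite{B1} for the infinity Laplacian in the Heisenberg group, Wang \cite{W} for Aronsson equations of strictly convex homogeneous Hamiltonians, and Bieske \cite{B2} for the $p$-Laplacian.

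The closest work to ours is that of Manfredi and Mukherjee \cite{MM}, who carry the method of \cite{BB} over to \eqref{eq}. Their assumptions (E) and (S) are the same as \eqref{structure}, up to multiplication of the equation by a positive function of $Xu$. They prove comparison when the regularizations of $u$ and $v$ have nonzero horizontal gradient on the maximum set of their difference, and in some special cases, including abelian groups. In the version of October 2026 they pose as an open problem whether this nondegeneracy hypothesis can be removed. They also single out five operators for which their results are only conditional: the tilted infinity Laplacian, Aronsson operators of nonconvex Hamiltonians, the orthotropic $p$-Laplacian, the biased infinity Laplacian and the infinity Laplacian with drift. An adaptation of their scheme to H\"ormander vector fields is proposed in \cite{Me}.

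We solve this problem and treat each of the five operators. For the last two we use an idea of Liu, Shanmugalingam and Zhou \cite{LSZ}. They equip a space with its intrinsic metric and describe solutions of the eikonal equation, with no test functions, by the value at every point of the sub-slope
\begin{equation}\label{slope}
|\nabla^-u|(x)=\limsup_{y\to x}\frac{\max\{u(x)-u(y),0\}}{d(x,y)}.
\end{equation}
A positive sub-slope survives inf-convolution, and so it provides the nondegeneracy needed in \cite{MM} for functions that are merely continuous. A sub-slope that vanishes everywhere forces a function to be constant. We use the first fact to prove Theorem \ref{thm metric}, and the second in one step of the proof of Theorem \ref{thm heis}.

\subsection{Non-uniqueness in non-abelian groups}
The answer to the question of \cite{MM} is negative.

\begin{thm}[Non-uniqueness]\label{thm non}
Let $\G$ be a non-abelian Carnot group and let $\vep>0$. There exist an even matrix function $A\in C^\infty(\R^m\setminus\{0\})$ satisfying \eqref{structure} and
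\[
(1-\vep)I\le A\le(1+\vep)I,
\]
a bounded domain $\Omega$ with real analytic boundary, uniformly convex in exponential coordinates, and two distinct solutions of \eqref{eq} with $H=0$ that are real analytic near $\Oba$ and coincide on $\partial\Omega$.
\end{thm}

Together with the abelian case in \cite{MM}, this shows that \eqref{structure} implies the comparison principle if and only if $\G$ is abelian.

\subsection{A sharp criterion in the Heisenberg group}
In the first Heisenberg group $\He^1$, where $m=2$, we can tell exactly when comparison holds. It depends only on the vector field
\[
b(\xi):=A(\xi)\xi .
\]
Following \cite{KS}, we call $b$ \emph{quasimonotone} if there are no $\xi,\eta\ne0$ such that
\begin{equation}\label{fold}
\ip{b(\xi)}{\eta-\xi}>0\quad\text{and}\quad\ip{b(\eta)}{\xi-\eta}>0.
\end{equation}
We call $\ell\in\R^2$ a \emph{fold direction} of $b$ if \eqref{fold} holds for some $\xi,\eta$ with $\ip{\xi}{\ell}=\ip{\eta}{\ell}=1$.

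\begin{thm}[Characterization of the comparison principle]\label{thm heis}
Let $\G=\He^1$ and assume \eqref{structure}. The following statements are equivalent:
\begin{enumerate}
\item[(a)] the comparison principle holds for \eqref{eq};
\item[(b)] there is no $\ell$ such that both $\ell$ and $-\ell$ are fold directions of $b$.
\end{enumerate}
If $A$ is even, then they are also equivalent to
\begin{enumerate}
\item[(c)] $b$ is quasimonotone.
\end{enumerate}
\end{thm}

In particular $H$ plays no role. The tilted infinity Laplacian satisfies comparison in $\He^1$, although it need not do so in $\He^2$ (Example \ref{ex tilted}). The Aronsson operator of a positive, even, $1$-homogeneous Hamiltonian satisfies comparison in $\He^1$ if and only if the Hamiltonian is a norm (Example \ref{ex aronsson}).

\subsection{Equations with an intrinsic metric}
When the principal part comes from a norm, the sub-slope method works in groups of any step. Let $N$ be a norm on $\R^m$ of class $C^1$ away from the origin. For $\beta\in\R$ and $c\in\R^m$, consider
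\begin{equation}\label{eq metric}
-\ip{X^2u\,DN(Xu)}{DN(Xu)}-\big(\beta+\ip{c}{DN(Xu)}\big)N(Xu)=0 .
\end{equation}

\begin{thm}[Comparison with a bias or a drift]\label{thm metric}
If $\beta=0$ or $c=0$, then the comparison principle holds for \eqref{eq metric} in every Carnot group.
\end{thm}

For the Euclidean norm these are the equations $\Delta_\infty u+\beta|Xu|^3=0$ and $\Delta_\infty u+\ip{c}{Xu}|Xu|^2=0$ of \cite{MM}, where $\Delta_\infty u=\ip{X^2u\,Xu}{Xu}$. The orthotropic $p$-Laplacian is handled in Remark \ref{rmk ortho}. We do not obtain a full characterization like Theorem \ref{thm heis} in groups other than $\He^1$.

Section \ref{sec prelim} contains the definitions and a comparison principle for supersolutions with positive sub-slope. Theorems \ref{thm non}, \ref{thm heis} and \ref{thm metric} are proved in Sections \ref{sec non}, \ref{sec heis} and \ref{sec metric}, respectively.

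\section{Viscosity solutions and slopes in Carnot groups}\label{sec prelim}

\subsection{Viscosity solutions}
By exponential coordinates we identify $\G$ with its stratified Lie algebra $\R^n=V_1\oplus V_2\oplus\cdots$. We write $x=(\bar x,x'')$ with $\bar x\in V_1=\R^m$, and denote the group law by $*$. The norm $|\cdot|$, the derivative $D$, scalar multiples and semiconvexity are Euclidean. Set
\[
\F[\varphi]=\Tr\big(A(X\varphi)X^2\varphi\big)-H(X\varphi)\quad\text{where }X\varphi\ne0 .
\]

\begin{defi}[Viscosity solutions, as in \cite{MM}]
A function $u\in C(\Omega)$ is a subsolution (resp., supersolution) of \eqref{eq} if $\F[\varphi](x)\ge0$ (resp., $\le0$) whenever $\varphi\in C^2$, $X\varphi(x)\ne0$ and $u-\varphi$ has a local maximum (resp., minimum) at $x\in\Omega$. It is a solution if it has both properties.
\end{defi}

These notions are preserved by left translations, positive multiples and addition of constants. For $\psi\in C^2$ with $\psi'>0$, \eqref{structure} gives
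\begin{equation}\label{relabel}
\F[\psi(\varphi)]=\psi'(\varphi)\F[\varphi]+\psi''(\varphi)\ip{b(X\varphi)}{X\varphi}.
\end{equation}
We quote the following result of Bardi and Goffi, which is applied to \eqref{eq} in \cite{MM} as well.

\begin{prop}[Strong maximum principle, \cite{BG}]\label{prop smp}
Under \eqref{structure}, a subsolution is constant near any of its local maximum points, and a supersolution is constant near any of its local minimum points.
\end{prop}

We use three standard facts on a semiconvex function $w$ and its subdifferential $\partial w$; see \cite[Appendix]{CIL} and \cite[Theorem 14.25]{V}.
\begin{enumerate}
\item[(S1)] If $w$ is differentiable at $x$, then $p_j\to Dw(x)$ whenever $x_j\to x$ and $p_j\in\partial w(x_j)$.
\item[(S2)] At almost every $x$, the function $w$ has a second order expansion and $p=Dw(x)+D^2w(x)(y-x)+o(|y-x|)$ uniformly in $p\in\partial w(y)$.
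\item[(S3)] If $\tilde w$ is semiconcave and $w-\tilde w$ has a local maximum at $x$, then both functions are differentiable at $x$. Moreover, they have second order expansions at some points $x_j\to x$ with $D^2w(x_j)\le D^2\tilde w(x_j)+o(1)I$.
\end{enumerate}

\subsection{Sub-slopes and Monge solutions}
Unless another metric is named, the sub-slope \eqref{slope} on $\G$ refers to the Carnot--Carath\'eodory metric $d$, which is left invariant. For small $y$ we have $|y|\le Cd(0,y)$ and $|y''|\le Cd(0,y)^2$. Expanding $w(x*y)$ in $y$, we get
\begin{equation}\label{zero slope}
|\nabla^-w|(x)=0\quad\text{if $w$ is differentiable at $x$ and $Xw(x)=0$.}
\end{equation}

In \cite{LSZ}, a locally Lipschitz function $w$ on an open subset of a complete length space is called a Monge solution (resp., subsolution) of $|\nabla w|=f$ if $|\nabla^-w|=f$ (resp., $\le f$) at every point. It is shown in \cite[Section 4.2]{LSZ} that, for continuous $f\ge0$, the change of a Monge subsolution along a rectifiable curve is at most the integral of $f$ over the curve. In particular,
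\begin{equation}\label{monge const}
\text{a locally Lipschitz function with $|\nabla^-w|\equiv0$ in a ball is constant there.}
\end{equation}

\subsection{Contact points}
The next lemma is the first step of the argument in \cite{BB,MM}, with convolutions of the type introduced in \cite{W}. We include the proof because we need it for all translations and multiples at once.

\begin{lem}[Contact points are critical]\label{lem contact}
Let $u_0,v_0\in C(\Oba)$ be a subsolution and a supersolution with $\max_{\Oba}(u_0-v_0)>\max_{\partial\Omega}(u_0-v_0)$. Then there are an open set $O\Subset\Omega$, a compact set $K\subset O$, a subsolution $u$ and a supersolution $v$ in $O$ with the following properties.
\begin{enumerate}
\item[(i)] The functions $u$ and $-v$ are Lipschitz and semiconvex on a ball containing $\overline O$. All maximum points of $u-v$ in $K$ are interior to $K$.
\item[(ii)] If $h\in\G$, $\mu>0$, and $\mu u(h*\cdot)-v$ has a local maximum at $x$ with $x,\,h*x\in O$, then $u$ is differentiable at $h*x$, $v$ is differentiable at $x$, and $Xu(h*x)=Xv(x)=0$.
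\item[(iii)] For each $x\in O$ there is $y\in\Omega$ with $|\nabla^-v|(x)\ge|\nabla^-v_0|(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $K\subset O\Subset\Omega$ so that the maximum set of $u_0-v_0$ is interior to $K$. Put
\[
u^\vep(x)=\max_{y\in\Oba}\Big\{u_0(y)-\frac{|y*x^{-1}|^2}{\vep}\Big\},\qquad
v(x)=\min_{y\in\Oba}\Big\{v_0(y)+\frac{|y*x^{-1}|^2}{\vep}\Big\}.
\]
The penalty is smooth, so $u^\vep$ and $-v$ are Lipschitz and semiconvex on balls. As $\vep\to0$, we have $u^\vep\to u_0$ and $v\to v_0$ uniformly in $O$, and the optimal points $y$ lie in $\Omega$ for all $x\in O$. If $y$ is optimal for $v(x)$ and $h=y*x^{-1}$, then $v_0(h*\cdot)+|h|^2/\vep$ touches $v$ from above at $x$. Hence $v$ is a supersolution in $O$ and (iii) holds. Likewise $u^\vep$ is a subsolution.

Let $u=(e^{\kappa u^\vep}-1)/\kappa$. For small $\vep,\kappa>0$ we have (i). By \eqref{relabel} there is $c_0>0$ such that $\F[\varphi]\ge c_0|X\varphi|^2$ wherever $\varphi$ touches $u$ from above in $O$ with $X\varphi\neq0$.

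In the situation of (ii), apply (S3) to $w=\mu u(h*\cdot)$ and $v$. Both are differentiable at $x$, with the same gradient. Suppose that $\xi=Xw(x)=Xv(x)\ne0$. At the points $x_j$ the gradients converge by (S1). The Hessians are bounded, since $-CI\le D^2w(x_j)\le D^2v(x_j)+o(1)I\le CI$. Along a subsequence, $X^2w(x_j)\to Q_1$ and $X^2v(x_j)\to Q_2$ with $Q_1\le Q_2$. The viscosity inequalities at $x_j$ then yield
\[
0\ge\Tr\big(A(\xi)(Q_1-Q_2)\big)\ge c_0\mu^{-1}|\xi|^2,
\]
which is absurd.
\end{proof}

\begin{prop}[Comparison under a positive sub-slope]\label{prop slope}
Let $u_0,v_0\in C(\Oba)$ be a subsolution and a supersolution of \eqref{eq} with $u_0\le v_0$ on $\partial\Omega$. If $|\nabla^-v_0|>0$ at every point of $\Omega$, then $u_0\le v_0$ in $\Omega$.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{lem contact} applies. At a maximum point $x$ of $u-v$ in $K$, (ii) and \eqref{zero slope} give $|\nabla^-v|(x)=0$. This contradicts (iii).
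\end{proof}

\section{Non-uniqueness for the Dirichlet problem}\label{sec non}

We look for two functions that touch strictly at the origin, while their horizontal gradients never point in the same direction. The matrix $A$ can then be adjusted to each of them separately. The quadratic functions below are modeled on Pauls' example \cite{P} of two minimal graphs in $\He^1$ with the same boundary values; see also \cite{CHMY}. That example concerns the horizontal mean curvature operator, for which $A(\xi)\xi=0$.

\subsection{Harmonic functions with a large critical set}
Let $\G$ be non-abelian and write $\Delta_X=\sum_iX_i^2$. Choose a linear functional $z$ on $V_2$ for which the skew form $\omega=z([\cdot,\cdot])$ on $V_1$ has the largest possible rank $2r\ge2$. We regard $z$ as a linear function on $\G$ that vanishes on the other layers.

\begin{lem}[Prescribing the gradient directions]\label{lem harmonic}
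Let $u_0$ be analytic near $0$, with $Du_0(0)=Dz$ and $\Delta_Xu_0(0)=0$. Let $L:\R^n\to\R^m$ be the derivative of $Xu_0$ at $0$, and let $R$ be its range. Then there is an analytic function $u$ near $0$ such that
\[
\Delta_Xu=0,\qquad u=u_0+O(|x|^3),\qquad \dist(Xu(x),R)\le C|x|\,|Xu(x)| .
\]
\end{lem}

\begin{proof}
On $T^*\G$ let $H_i(x,\pi)=\ip{\pi}{X_i(x)}$, and let $\mathcal C=\{H_1=\dots=H_m=0\}$. This is an analytic submanifold through $(0,Dz)$. The symplectic orthogonal of its tangent space is spanned by the Hamiltonian vector fields of the $H_i$. Hence the restriction of the symplectic form to $\mathcal C$ has the same nullity as the matrix of Poisson brackets, which is $\big(\ip{\pi}{[X_i,X_j](x)}\big)$ up to sign. By left invariance and the choice of $z$, this matrix has rank at most $2r$ everywhere. Its rank is $2r$ at $(0,Dz)$, and therefore nearby.

By Darboux's theorem for closed forms of constant rank, the restricted form has constant coefficients in suitable analytic coordinates on $\mathcal C$. Thus every isotropic subspace of $T_{(0,Dz)}\mathcal C$ is the tangent space of an isotropic analytic submanifold of $\mathcal C$. We apply this to
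\[
\{(e,D^2u_0(0)e):e\in\ker L\}.
\]
This subspace is isotropic because $D^2u_0(0)$ is symmetric. It is tangent to $\mathcal C$ because $H_i(x,Du_0(x))=X_iu_0(x)$. The resulting submanifold is locally a graph $\{(x,\pi(x)):x\in\Sigma\}$ over an analytic submanifold $\Sigma\ni0$ with $T_0\Sigma=\ker L$. We have $\pi-Du_0=O(|x|^2)$ on $\Sigma$, and the pullback of the one-form $\pi$ to $\Sigma$ is closed.

Take analytic coordinates $(t,t')$ centered at $0$ with $\Sigma=\{t'=0\}$. Along $\Sigma$ we can write $\pi-du_0=d\phi(t)+\psi(t)\cdot dt'$ with $\phi=O(|t|^3)$ and $\psi=O(|t|^2)$. The function $u_1=u_0+\phi(t)+\psi(t)\cdot t'$ satisfies
\[
u_1=u_0+O(|x|^3),\qquad Xu_1=0\quad\text{on }\Sigma .
\]

Since $\omega\ne0$, some $X_iX_ju_1(0)$ is nonzero. Put $\varrho=X_ju_1$ for such $j$. The hypersurface $\{\varrho=0\}$ contains $\Sigma$ and is noncharacteristic for $\Delta_X$ near $0$. The Cauchy--Kovalevskaya theorem gives an analytic solution of $\Delta_Xu=0$ with the same Cauchy data as $u_1$ on it. Then $u-u_1=\varrho^2g$ with $g$ analytic, and
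\[
0=\Delta_X(u-u_1)(0)=2|X\varrho(0)|^2g(0).
\]
Hence $u=u_0+O(|x|^3)$, and $Xu=0$ on $\Sigma$.

Finally, write $x$ near $0$ as $x'+e$ with $x'\in\Sigma$ and $e\perp\ker L$. Then $Xu(x)=Le+O(|x||e|)$ and $|Le|\ge c_0|e|$ for some $c_0>0$. This gives the last estimate.
\end{proof}

\subsection{Construction of two solutions}

\begin{proof}[Proof of Theorem \ref{thm non}]
After an orthogonal change of the frame, $V_1$ has coordinates $\bar x=(p,q,s)\in\R^r\times\R^r\times\R^k$ in which $\omega=\sum_j\omega_j\,dp_j\wedge dq_j$ with $\omega_j>0$. The Baker--Campbell--Hausdorff formula gives $Xz=\frac12\big((-\omega_jq_j)_j,(\omega_jp_j)_j,0\big)$ and $X^2z=0$. For $0<\delta<\min\{\vep,1\}/2$ put
\[
U=z+\frac12\sum_j\omega_jp_jq_j,\qquad
v=U+\frac\delta2\sum_j\omega_j\big(q_j^2+(p_j+\delta q_j)^2\big).
\]
With $a_j=\omega_j(p_j+\delta q_j)$ we find $Xv=(\delta a,(1+\delta^2)a,0)$. So $Xv$ takes values in the subspace
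\[
\Pi=\{(\delta a,(1+\delta^2)a,0):a\in\R^r\}.
\]
Let $E$ be the symmetric matrix with $E(p,q,s)=(q,p,0)$. Then $\Tr X^2v=(2\delta+\delta^3)\sum_j\omega_j$ and $\Tr(EX^2v)=(1+2\delta^2)\sum_j\omega_j$. Therefore
\begin{equation}\label{v eq}
\Tr\big((I-\kappa E)X^2v\big)=0,\qquad\kappa:=\frac{2\delta+\delta^3}{1+2\delta^2}\le2\delta .
\end{equation}

Next let
\[
u_0=U+\frac\tau2\big(kp_1^2-|s|^2\big)-|x''|^2,\qquad\tau>0 .
\]
Since $X|x''|^2=O(|x|^2)$, we have
\[
Xu_0=\big(\tau kp_1e_1,(\omega_jp_j)_j,-\tau s\big)+O(|x|^2),\qquad\Delta_Xu_0(0)=0 .
\]
Fix $\tau$ so small that the quadratic form $v-u_0$ is positive definite and $\tau k/\omega_1<\delta/(1+\delta^2)$. The second condition implies $R\cap\Pi=\{0\}$, with $R$ as in Lemma \ref{lem harmonic}. Let $u$ be the function given by that lemma.

Choose an even, $0$-homogeneous, smooth function $\chi:\R^m\setminus\{0\}\to[0,1]$ which equals $1$ on $\Pi\setminus\{0\}$ and vanishes in a conical neighborhood of $R\setminus\{0\}$. Define
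\[
A(\xi)=I-\kappa\chi(\xi)E .
\]
This matrix has the required properties. By \eqref{v eq}, $\F[v]=0$ wherever $Xv\ne0$. By Lemma \ref{lem harmonic}, near the origin $A(Xu)=I$ and $\F[u]=0$ wherever $Xu\ne0$. Thus $u$ and $v$ are solutions near $0$.

The function $v-u$ has a nondegenerate minimum at $0$, with value $0$. For small $t>0$, the component $\Omega$ of $\{v-u<t\}$ containing $0$ is therefore uniformly convex with analytic boundary. The solutions $u+t$ and $v$ agree on $\partial\Omega$ and differ at $0$.
\end{proof}

\begin{rmk}
The result does not depend on how the equation is interpreted at critical points. The identities $\Delta_Xu=0$ and \eqref{v eq} hold everywhere, and both $I$ and $I-\kappa E$ are values of $A$. Hence $u$ and $v$ are also solutions in the sense of the semicontinuous envelopes of the operator \cite{CIL}.
\end{rmk}

\begin{example}
In $\He^1$, with $X_1=\partial_1-\frac12x_2\partial_3$ and $X_2=\partial_2+\frac12x_1\partial_3$, the solutions can be taken to be polynomials:
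\[
U=x_3+\tfrac12x_1x_2,\qquad u=U-U^2+\tfrac16x_1^4,\qquad v=U+\tfrac\delta2\big(x_2^2+(x_1+\delta x_2)^2\big).
\]
Indeed, $\Delta_Xu=0$, $Xu=x_1(\frac23x_1^2,1-2U)$ and $Xv=(x_1+\delta x_2)(\delta,1+\delta^2)$, and $v-u$ has a nondegenerate minimum at $0$.
\end{example}

\section{The comparison principle in the Heisenberg group}\label{sec heis}

In this section $\G=\He^1$, unless otherwise stated. With $J\bar x=(-x_2,x_1)$ and $\bar x\wedge\bar y=\ip{J\bar x}{\bar y}$, we have
\[
x*y=\big(\bar x+\bar y,\ x_3+y_3+\tfrac12\bar x\wedge\bar y\big),\qquad Xu=D_{\bar x}u+\tfrac12(\partial_3u)J\bar x .
\]
Left and right translations are affine maps.

For $S\in GL_2(\R)$, composition with the automorphism $x\mapsto(S\bar x,x_3\det S)$ transforms \eqref{eq} into the equation with coefficients $S^{-1}A(S^{-T}\xi)S^{-T}$ and $H(S^{-T}\xi)$. The new field $b$ takes the value $S^{-1}b(\xi)$ at $S^T\xi$, so the fold directions are mapped by $S^{-1}$. Thus (a) and (b) in Theorem \ref{thm heis} are invariant under these \emph{linear changes of coordinates}.

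We also write $b^\pm(\xi)=A(\pm\xi)\xi$. Then $-\ell$ is a fold direction of $b=b^+$ if and only if $\ell$ is a fold direction of $b^-$.

\subsection{Failure of comparison for opposite folds}

\begin{prop}[Necessity]\label{prop nec}
If $\ell$ and $-\ell$ are fold directions of $b$, then the comparison principle fails.
\end{prop}

\begin{proof}
We may assume $\ell=e_2$. Since \eqref{fold} is symmetric in $\xi$ and $\eta$, there are numbers $s^\pm<t^\pm$ with
\[
b_1^\pm(s^\pm,1)>0>b_1^\pm(t^\pm,1).
\]
Let $Q_s(y)=\frac12s^\pm y^2$ and $Q_t(y)=\frac12t^\pm y^2$ for $\pm y\ge0$. For $\delta>0$ define the $C^1$ functions
\[
U=x_3+\tfrac12x_1x_2+Q_s(x_1),\qquad V=x_3+\tfrac12x_1x_2+\tfrac\delta2x_2^2+Q_t(x_1+\delta x_2).
\]
Where $\pm x_1>0$, we have
\[
XU=x_1(s^\pm,1),\qquad \Tr\big(A(XU)X^2U\big)=b_1^\pm(s^\pm,1)>0 .
\]
Where $\pm(x_1+\delta x_2)>0$, we have
\[
XV=(x_1+\delta x_2)(t^\pm,1+\delta t^\pm),\qquad\Tr\big(A(XV)X^2V\big)=\ip{b^\pm(t^\pm,1+\delta t^\pm)}{(1,\delta)},
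\]
and the last number is negative for small $\delta$. On the two remaining planes the respective horizontal gradients vanish, so no test is required there. Moreover, for some $c_0>0$ and small $\delta$,
\[
V-U\ge c_0x_1^2+\tfrac\delta2x_2^2-C\big(\delta|x_1x_2|+\delta^2x_2^2\big)>0\quad\text{if }\bar x\ne0 .
\]

The terms $H(XU)$, $H(XV)$ and $\ip{b(XU)}{XU}$ tend to $0$ as $x\to0$. By \eqref{relabel}, $u=U-U^2$ is therefore a subsolution and $V$ is a supersolution in a small ball about $0$. The difference $u-V$ vanishes at $0$ and is negative elsewhere. Adding a small positive constant to $u$, we violate comparison in this ball.
\end{proof}

\subsection{Blow-up at a typical contact point}
We now show that any failure of comparison produces a configuration of the same kind.

\begin{prop}[Reduction to one variable]\label{prop blow}
Suppose that the comparison principle fails. Then, after a linear change of coordinates, there are $f,g\in C(\R)$ and $C>0$ such that
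\begin{equation}\label{fg}
|f(s)|\le Cs^2,\qquad|g(t)|\le Ct^2,\qquad f(s)+st\le g(t)\qquad(s,t\in\R)
\end{equation}
and, in the viscosity sense in $\R\setminus\{0\}$,
\begin{equation}\label{ode}
A_{11}(f',s)f''+A_{12}(f',s)\ge0,\qquad A_{22}(-t,g')g''-A_{12}(-t,g')\le0 .
\end{equation}
\end{prop}

\begin{proof}
Take $u$, $v$ and $K$ from Lemma \ref{lem contact}. For $\theta=(h,\mu)\in\R^3\times\R$ near $(0,1)$, set
\[
M(\theta)=\max_{x\in K}\{\mu u(h*x)-v(x)\}.
\]
All maximizers are interior to $K$. The functions of $\theta$ under the maximum are uniformly semiconvex, so $M$ is semiconvex. Let $x$ be a maximizer and $y=h*x$. By Lemma \ref{lem contact}(ii),
\[
Xu(y)=Xv(x)=0,\qquad\lambda:=\partial_3v(x)=\mu\,\partial_3u(y).
\]
In particular $\mu Du(y)=\lambda(-\frac12J\bar y,1)$. Differentiating $\mu u(h*x)$ in $(\bar h,h_3,\mu)$, we obtain
\begin{equation}\label{subgrad}
\big(-\tfrac\lambda2J(\bar x+\bar y),\ \lambda,\ u(y)\big)\in\partial M(\theta).
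\end{equation}

\emph{Step 1: a contact point with $\lambda\ne0$.}
Suppose that for every $h$ near $0$ some maximizer for $(h,1)$ has $\lambda=0$. By \eqref{subgrad}, $M(\cdot,1)$ then has zero Euclidean sub-slope at every point near $0$. By \eqref{monge const} it is constant there, and we can conclude as in \cite{BB}. If $x$ maximizes $u-v$ in $K$, then $u(h*x)\le u(x)$ and $v(h^{-1}*x)\ge v(x)$ for small $h$. By Proposition \ref{prop smp}, $u$ and $v$ are constant near $x$. The maximum set is thus nonempty, open and compact, which is impossible.

Hence there is a parameter for which all maximizers have $\lambda\ne0$. By compactness and (S1), the same is true for nearby parameters. Choose one at which $M$ is differentiable. By \eqref{subgrad} and $\bar y-\bar x=\bar h$, all its maximizers have the same $\bar x$ and the same $u(y)$, and so the same $v(x)$. Since $\partial_3v(x)\ne0$, each of them is isolated.

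Replace $K$ by a small closed ball about one of these points which contains no other. By (S1) we may assume that $v$ is strictly monotone in $x_3$ on $K$, with $\partial_3v\ne0$ at all points of differentiability. For nearby parameters the new function $M$ is semiconvex and satisfies \eqref{subgrad}. Pick such a parameter $\theta_0=(h_0,\mu_0)$ at which (S2) holds for $M$. The argument just given shows that its maximizer $x^0$ is unique. Let $y^0=h_0*x^0$ and $\lambda_0=\partial_3v(x^0)$.

We replace $u$ and $v$ by
\[
\frac{\mu_0}{|\lambda_0|}\big(u(y^0*\cdot)-u(y^0)\big)\quad\text{and}\quad\frac1{|\lambda_0|}\big(v(x^0*\cdot)-v(x^0)\big),
\]
and translate $K$ accordingly. If $\lambda_0<0$, we also change coordinates by $S=\operatorname{diag}(1,-1)$. This alters $M$ only by an affine change of variables, a positive factor and an affine summand. We may therefore assume
\[
\theta_0=(0,1),\qquad x^0=y^0=0,\qquad u(0)=v(0)=0,\qquad Du(0)=Dv(0)=e_3 .
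\]

\emph{Step 2: first order motion of the contact points.}
Let $\tau=(\zeta,\nu)\in\R^3\times\R$. For small $\rho>0$ let $x_\rho$ be any maximizer for $\theta_0+\rho\tau$, and let $y_\rho=(\rho\zeta)*x_\rho$. By uniqueness, $x_\rho\to0$ as $\rho\to0$.

By (S2), the vector in \eqref{subgrad} equals $(0,1,0)+\rho D^2M(\theta_0)\tau+o(\rho)$. It follows that each of
\[
\bar x_\rho,\qquad u(y_\rho),\qquad v(x_\rho)=(1+\rho\nu)u(y_\rho)-M(\theta_0+\rho\tau)
\]
is $\rho$ times a linear function of $\tau$, up to $o(\rho)$. Since $v(x)=x_3+o(|x|)$, the same holds for the third coordinate of $x_\rho$. Thus there are linear maps $P,Q:\R^4\to\R^3$ with
\begin{equation}\label{motion}
y_\rho=\rho P\tau+o(\rho),\qquad x_\rho=\rho Q\tau+o(\rho),\qquad P\tau-Q\tau=\zeta .
\end{equation}

\emph{Step 3: the blow-up.}
Near $0$ we have $x_3-C|x|^2\le u\le v\le x_3+C|x|^2$. The functions
\[
W^\rho(x)=\frac{u(\rho x)-\rho x_3}{\rho^2},\qquad Z^\rho(x)=\frac{v(\rho x)-\rho x_3}{\rho^2}
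\]
are thus locally uniformly bounded, and $W^\rho$, $-Z^\rho$ are uniformly semiconvex. Along a sequence $\rho\to0$, which we fix, they converge locally uniformly in $\R^3$. The limits satisfy $W\le Z$ and $W(0)=Z(0)=0$, and $W$, $-Z$ are semiconvex. For $a\in\R^3$ put
\[
W_a(x)=W(a+x)-W(a)+\tfrac12\bar a\wedge\bar x,
\]
and define $Z_a$ in the same way. By \eqref{motion} and the group law, for fixed $x$,
\begin{align*}
u\big(y_\rho*(\rho x)\big)-u(y_\rho)&=\rho x_3+\rho^2W_{P\tau}(x)+o(\rho^2),\\
v\big(x_\rho*(\rho x)\big)-v(x_\rho)&=\rho x_3+\rho^2Z_{Q\tau}(x)+o(\rho^2).
\end{align*}
Since $x_\rho$ is a maximizer, $1+\rho\nu$ times the first line is at most the second. Hence
\begin{equation}\label{order}
W_{P\tau}(x)+\nu x_3\le Z_{Q\tau}(x)\qquad(x\in\R^3,\ \tau\in\R^4).
\end{equation}
If $x_3=0$, then the first line is at least $-C\rho^2|x|^2$, because $u$ is semiconvex and $Xu(y_\rho)=0$. Similarly the second is at most $C\rho^2|x|^2$. So, with $C$ independent of $\tau$,
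\begin{equation}\label{pinch}
-C|\bar x|^2\le W_{P\tau}(\bar x,0)\le Z_{Q\tau}(\bar x,0)\le C|\bar x|^2 .
\end{equation}

\emph{Step 4: two transversal critical lines.}
Identify $\R^2$ with $\{x_3=0\}$, and denote the restrictions of $W,Z,W_a,Z_a$ to it by $w,z,w_a,z_a$. Let
\[
L_1=P(\R^4)\cap\R^2,\qquad L_2=Q(\R^4)\cap\R^2 .
\]
By \eqref{pinch}, $w$ is differentiable at each $a\in L_1$, with $Dw(a)=-\frac12Ja$. This field is not a gradient in $\R^2$, so $\dim L_1\le1$. As $\ip{Ja}{a}=0$, we also get $w=0$ on $L_1$. In the same way $\dim L_2\le1$ and $z=0$ on $L_2$.

The space $\mathcal T=\{\tau\in\R^4:P\tau\in\R^2,\ Q\tau\in\R^2\}$ has dimension at least $2$. We claim that $P-Q$ is injective on it. Let $\tau=(\zeta,\nu)\in\mathcal T$ with $P\tau=Q\tau=a$. Then $\zeta=0$ and $W(a)=Z(a)=0$. The semiconvex function $W_a-Z_a=(W-Z)(a+\cdot)$ vanishes at $0$. By $W\le Z$ and \eqref{order}, it lies below $\min\{0,-\nu x_3\}$. This forces $\nu=0$, and the claim follows.

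Consequently $P-Q$ maps $\mathcal T$ onto $\R^2$. So $L_1$ and $L_2$ are lines with $\R^2=L_1\oplus L_2$, and $(P,Q)$ maps $\mathcal T$ onto $L_1\times L_2$. Now \eqref{pinch} becomes
\begin{equation}\label{independent}
-C|\bar x|^2\le w_a(\bar x)\le z_{a'}(\bar x)\le C|\bar x|^2\quad\text{for all }a\in L_1,\ a'\in L_2 .
\end{equation}

\emph{Step 5: the limit equation.}
We show that
\begin{equation}\label{planar}
\Tr\big(A(Dw+\tfrac12J\bar x)D^2w\big)\ge0\quad\text{in }\R^2
\end{equation}
in the viscosity sense, for tests with $D\varphi+\frac12J\bar x\ne0$ at the contact point. Let $w-\varphi$ have a strict local maximum at such a point $\bar x_0$. Maximize $W^\rho(x)-\varphi(\bar x)-jx_3^2$ over a small closed ball about $(\bar x_0,0)$. The maximum points $\hat x$ approach $(\bar x_0,0)$ as $\rho\to0$ and then $j\to\infty$. With
\[
\Phi(x)=x_3+jx_3^2+\rho^2\varphi(\bar x/\rho),
\]
the function $u-\Phi$ has a local maximum at $\rho\hat x$. For bounded $x$ we have
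\[
X\Phi(\rho x)=\rho\big(D\varphi(\bar x)+\tfrac12J\bar x+O(j\rho)\big),\qquad X^2\Phi(\rho x)=D^2\varphi(\bar x)+O(j\rho^2).
\]
In particular $H(X\Phi(\rho\hat x))\to0$ as $\rho\to0$. Passing to the two limits in $\F[\Phi](\rho\hat x)\ge0$ gives \eqref{planar}. The function $z$ satisfies the reverse inequality for the same reason.

By a linear change of coordinates with $\det S=1$, which preserves $\wedge$, we arrange $L_1=\R e_2$ and $L_2=\R e_1$. Write $w=\frac12x_1x_2+\tilde w$ and $z=-\frac12x_1x_2+\tilde z$. Since $w=0$ on $L_1$ and $z=0$ on $L_2$,
\[
w_{(0,\sigma)}(\bar x)=\tfrac12x_1x_2+\tilde w(x_1,x_2+\sigma),\qquad z_{(\sigma,0)}(\bar x)=-\tfrac12x_1x_2+\tilde z(x_1+\sigma,x_2).
\]
Hence there are functions $f$ and $g$ of one variable with
\[
\sup_{a\in L_1}w_a=\tfrac12x_1x_2+f(x_1),\qquad\inf_{a'\in L_2}z_{a'}=-\tfrac12x_1x_2+g(x_2),
\]
and \eqref{independent} gives \eqref{fg}. Every $w_a$ satisfies \eqref{planar}, because $Dw_a+\frac12J\bar x$ is a translate of $Dw+\frac12J\bar x$. The supremum is finite and semiconvex, hence continuous, so it satisfies \eqref{planar} too. This is the first inequality in \eqref{ode}. The second follows in the same way from the infimum.
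\end{proof}

\subsection{Recovery of the folds}

\begin{prop}[Folds from the profiles]\label{prop folds}
If $f,g\in C(\R)$ satisfy \eqref{fg} and \eqref{ode}, then $(-1,1)$ and $(1,-1)$ are fold directions of $b$.
\end{prop}

\begin{proof}
By \eqref{structure}, $A_{11}(\pm e_1)>0$ and $A_{22}(\pm e_2)>0$. Hence the continuous functions
\begin{align*}
b_1(\kappa,1)&=A_{11}(\kappa,1)\kappa+A_{12}(\kappa,1),\\
b_2(-1,\kappa)&=A_{22}(-1,\kappa)\kappa-A_{12}(-1,\kappa)
\end{align*}
tend to $\pm\infty$ as $\kappa\to\pm\infty$. Let $-k$ be the smallest zero of the first, and let $l$ be the largest zero of the second. We claim that
\begin{equation}\label{hopf}
f(s)\ge-\tfrac12ks^2,\qquad g(t)\le\tfrac12lt^2\qquad(s,t>0).
\end{equation}

Suppose that $f(s_0)<\frac12\kappa_0s_0^2$ for some $s_0>0$ and $\kappa_0<-k$. For $0<s\le s_0$ and $\vep>0$ set
\[
\kappa(s)=\kappa_0+\vep\log(s/s_0),\qquad\varphi(s)=\tfrac12s^2\big(\kappa(s)-\tfrac\vep2\big).
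\]
Then $\varphi'=s\kappa(s)$ and $\varphi''=\kappa(s)+\vep$. Since $\sup_{\kappa\le\kappa_0}b_1(\kappa,1)<0$, for small $\vep$ we have $\varphi(s_0)>f(s_0)$ and
\[
A_{11}(\varphi',s)\varphi''+A_{12}(\varphi',s)=b_1(\kappa(s),1)+\vep A_{11}(\kappa(s),1)<0\quad\text{in }(0,s_0).
\]
By \eqref{ode}, $f-\varphi$ has no local maximum in $(0,s_0)$. It tends to $0$ as $s\to0$, so $f\le\varphi$ in $(0,s_0)$. But $\varphi(s)/s^2\to-\infty$ as $s\to0$, against \eqref{fg}.

If $g(s_0)>\frac12\kappa_0s_0^2$ with $\kappa_0>l$, we use the same $\varphi$ with a small negative $\vep$. The second expression in \eqref{ode}, evaluated on $\varphi$, is $b_2(-1,\kappa)+\vep A_{22}(-1,\kappa)>0$. So $g\ge\varphi$ in $(0,s_0)$, while $\varphi(s)/s^2\to+\infty$. This proves \eqref{hopf}.

From \eqref{fg} and \eqref{hopf} we get $2st\le ks^2+lt^2$ for all $s,t>0$. Therefore $k,l>0$ and $kl\ge1$. Put
\[
\ell=(-1,1),\qquad\xi=\frac{(-k,1)}{1+k},\qquad\eta=\frac{(-1,l)}{1+l}.
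\]
Then $\ip\xi\ell=\ip\eta\ell=1$ and
\[
\eta-\xi=\frac{kl-1}{(1+k)(1+l)}\,(1,1).
\]
As $b_1(\xi)=0$ and $b_2(\eta)=0$, \eqref{structure} gives $b_2(\xi)>0$ and $b_1(\eta)<0$. Thus
\[
\ip{b(\xi)}{(1,1)}>0>\ip{b(\eta)}{(1,1)}.
\]
In particular $\xi\ne\eta$, so $kl>1$ and \eqref{fold} holds. Hence $\ell$ is a fold direction of $b$.

The functions $f(-\cdot)$ and $g(-\cdot)$ satisfy \eqref{fg} and \eqref{ode} with $A(-\cdot)$ in place of $A$. So $\ell$ is a fold direction of $b^-$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm heis}]
Proposition \ref{prop nec} shows that (a) implies (b). Propositions \ref{prop blow} and \ref{prop folds} show that (b) implies (a). Clearly (c) implies (b).

Finally, let $A$ be even and suppose that \eqref{fold} holds for some $\xi,\eta$. If $\eta=t\xi$, the first inequality gives $t>1$, and then the second is false. So $\xi$ and $\eta$ are linearly independent, and there is $\ell$ with $\ip\xi\ell=\ip\eta\ell=1$. Since $b^-=b$, both $\ell$ and $-\ell$ are fold directions.
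\end{proof}

\subsection{Examples}
A monotone vector field multiplied by a positive function is quasimonotone. Theorem \ref{thm heis} thus gives comparison in $\He^1$, with an arbitrary $H$, for the normalized $p$-Laplacian with $1<p\le\infty$ and for the orthotropic $p$-Laplacian with $p\ge2$.

\begin{example}[Aronsson operators]\label{ex aronsson}
Let $N\in C^1(\R^2\setminus\{0\})$ be positive, even and $1$-homogeneous, and let $A=DN\otimes DN$. Then $b=N\,DN$, which is quasimonotone if $N$ is convex. If $N$ is not convex, neither is the set $\{N\le1\}$. So there is a segment, necessarily avoiding $0$, inside which $N$ exceeds its values at both ends. The derivative of $N$ along this segment is positive at some point $\xi$ and negative at a later point $\eta$, which is \eqref{fold}. Hence comparison holds in $\He^1$ if and only if $N$ is a norm.
\end{example}

\begin{example}[The tilted infinity Laplacian]\label{ex tilted}
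Let $A(\xi)=|\xi|^{-2}\,T\xi\otimes T\xi$, where the matrix $T$ has positive definite symmetric part. Then $b$ is a positive multiple of the monotone field $T\xi$, so comparison holds in $\He^1$.

It can fail in $\He^2$. Write $\He^2=\mathbb C\times\mathbb C\times\R\ni(p,q,z)$, use the real inner product on $\mathbb C$, and let $Xu=(D_pu-\frac12q\,\partial_zu,\ D_qu+\frac12p\,\partial_zu)$. Take
\[
T=\begin{pmatrix}1+5i&8i\\8i&1+5i\end{pmatrix},\qquad U=z+\tfrac12\ip pq-|p|^2,\qquad V=z-\tfrac12\ip pq+|q|^2 .
\]
As a real matrix, $T$ has symmetric part $I$. We have $XU=(-2p,p)$ and $XV=(-q,2q)$, so
\[
T\,XU=\big((-2-2i)p,(1-11i)p\big),\qquad T\,XV=\big((-1+11i)q,(2+2i)q\big).
\]
At $(a,a')\in\mathbb C^2$, the quadratic forms of $X^2U$ and $X^2V$ equal $\ip a{a'-2a}$ and $\ip{a'}{2a'-a}$. Away from the critical points, therefore,
\[
\Tr\big(A(XU)X^2U\big)=\tfrac45,\qquad\Tr\big(A(XV)X^2V\big)=-\tfrac45 .
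\]
Also $V-U\ge\frac12(|p|^2+|q|^2)$. As in Proposition \ref{prop nec}, the functions $U-U^2$ and $V$ violate comparison near $0$.
\end{example}

\section{Comparison through the intrinsic metric}\label{sec metric}

We return to a general Carnot group and consider \eqref{eq metric} with $\beta=0$ or $c=0$. This equation satisfies \eqref{structure}, with $A=DN\otimes DN$.

\subsection{Intrinsic cones}
Let $N^*$ be the dual norm of $N$. Call a Lipschitz curve $\gamma$ admissible if
\[
\gamma'=e^{\ip c{\bar\gamma}}\sum_ia_iX_i(\gamma)\quad\text{with }N^*(a)\le1\text{ a.e.}
\]
Let $d_N(x,y)$ be the infimum of the times in which admissible curves join $x$ to $y$. This is a length metric, locally comparable with $d$, and we denote its open balls by $B_r(x)$. Given a compact set of centers, all sufficiently small closed balls are compact. Each point of such a ball is joined to the center by a time-minimizing admissible curve, by the Arzel\`a--Ascoli theorem and weak compactness of the controls $a$. Only such balls are used below.

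The function $d_N(x_0,\cdot)$ is a Monge solution of $|\nabla w|=1$, for the metric $d_N$, in the punctured ball. We compose it with
\[
\phi(t)=\int_0^te^{-\beta s}\,ds .
\]
Comparison with cones goes back to \cite{CEG}, and this profile is the one used for biased tug-of-war in \cite{PPS}. For the supersolution property of the Carnot--Carath\'eodory distance, see also \cite{BDM}.

\begin{prop}[Comparison with cones]\label{prop cone}
Let $u$ be a subsolution of \eqref{eq metric} in $\Omega$, and let $\overline B_R(x_0)\subset\Omega$ be a ball as above. Then
\[
u(x)\le u(x_0)+\frac{\phi(d_N(x_0,x))}{\phi(R)}\Big(\max_{\overline B_R(x_0)}u-u(x_0)\Big)\quad\text{for }x\in\overline B_R(x_0).
\]
\end{prop}

\begin{proof}
We first show that $\phi(d_N(x_0,\cdot))$ is a supersolution in $B_R(x_0)\setminus\{x_0\}$. A test function touching it from below at $x$ can be written as $\phi(w)$, where $w\in C^2$ touches $d_N(x_0,\cdot)$ from below at $x$. Put $G(y)=e^{\ip c{\bar y}}N(Xw(y))$.

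Along any admissible curve starting at $x$ we have $w(\gamma(t))\le w(x)+t$. Using constant controls, we get $G(x)\le1$. Now let $\gamma$ be a minimizing curve from $x$ to $x_0$, with control $a$. For small $t>0$,
\begin{equation}\label{descent}
t\le w(x)-w(\gamma(t))=-\int_0^te^{\ip c{\bar\gamma}}\ip a{Xw(\gamma)}\,ds\le\int_0^tG(\gamma)\,ds .
\end{equation}
Hence $G(x)=1$. Moreover, every limit point $\nu$ of $-\frac1t\int_0^ta\,ds$ as $t\to0$ satisfies $N^*(\nu)\le1$ and $\ip\nu{Xw(x)}=N(Xw(x))$. This means that $\nu=DN(Xw(x))$. Since $G$ is $C^1$ near $x$, it follows that
\[
G(\gamma(t))=1-te^{\ip c{\bar x}}\ip\nu{XG(x)}+o(t).
\]
By \eqref{descent} we obtain $\ip\nu{XG(x)}\le0$, that is,
\[
\ip{X^2w\,\nu}\nu+\ip c\nu N(Xw)\le0\quad\text{at }x .
\]
Using \eqref{relabel} and $\phi''=-\beta\phi'$, we find at $x$
\[
\F[\phi(w)]\le\beta\phi'(w)N(Xw)\big(1-N(Xw)\big).
\]
The right side vanishes if $\beta=0$. It also vanishes if $c=0$, since then $N(Xw(x))=G(x)=1$.

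Now let $k>\big(\max_{\overline B_R(x_0)}u-u(x_0)\big)/\phi(R)$. The function $u(x_0)+k\phi(d_N(x_0,\cdot))$ is a supersolution in the punctured ball and dominates $u$ on its boundary. By the Monge property, its sub-slope is positive at every point of the punctured ball. Proposition \ref{prop slope} shows that it dominates $u$ in the ball. It remains to take the infimum over $k$.
\end{proof}

\subsection{The comparison principle}
We finish with the finite difference argument of Armstrong and Smart \cite{AS}, whose biased Euclidean version is in \cite{ASS}.

\begin{proof}[Proof of Theorem \ref{thm metric}]
Suppose that a subsolution $u$ and a supersolution $v$ satisfy $\max_{\Oba}(u-v)>\max_{\partial\Omega}(u-v)$. Let $K\subset\Omega$ be a compact neighborhood of the maximum set. For small $r>0$, the functions
\[
U(x)=\max_{\overline B_r(x)}u,\qquad V(x)=\min_{\overline B_r(x)}v
\]
are continuous on $K$ and uniformly close to $u$ and $v$. We may thus fix $r$ so that $\overline B_{2r}(x)\subset K$ for all $x$ in the maximum set $E$ of $U-V$ in $K$. For $x\in E$ write
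\[
S^+U=\max_{\overline B_r(x)}U-U(x),\qquad S^-U=U(x)-\min_{\overline B_r(x)}U,
\]
and similarly for $V$. Let $\vartheta=\phi(r)/\phi(2r)=(1+e^{-\beta r})^{-1}$. Proposition \ref{prop cone} with $R=2r$ gives
\[
U(x)\le\vartheta\max_{\overline B_{2r}(x)}u+(1-\vartheta)u(x)\le\vartheta\max_{\overline B_r(x)}U+(1-\vartheta)\min_{\overline B_r(x)}U .
\]
In other words, $(1-\vartheta)S^-U\le\vartheta S^+U$. The function $-v$ is a subsolution of \eqref{eq metric} with $-\beta$ in place of $\beta$, and this change turns $\vartheta$ into $1-\vartheta$. So $\vartheta S^+V\le(1-\vartheta)S^-V$. Since $U-U(x)\le V-V(x)$ in $K$, we get
\[
\vartheta S^+U\le\vartheta S^+V\le(1-\vartheta)S^-V\le(1-\vartheta)S^-U\le\vartheta S^+U,
\]
and all these quantities are equal.

Let $E'$ be the maximum set of $U$ in $E$, and let $x\in E'$. As $S^+U=S^+V$, any maximum point of $U$ in $\overline B_r(x)$ belongs to $E$. Hence $S^+U=0$, and all four quantities vanish. So $U$ and $V$ are constant in $\overline B_r(x)$, and this ball lies in $E'$. The set $E'$ is therefore nonempty, open and compact, a contradiction.
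\end{proof}

\begin{rmk}[The orthotropic $p$-Laplacian]\label{rmk ortho}
Comparison also holds in every Carnot group for $\sum_i|X_iu|^{p-2}X_i^2u=0$ with $p>2$. Here the method of \cite{JJ} suffices. If comparison failed, take $u$, $v$, $K$ from Lemma \ref{lem contact}. Then $\sum_i|X_iu|^{p-2}X_i^2u\ge0$ almost everywhere in $O$. The Euclidean mollifications of $u$ have bounded gradients and Hessians bounded below, and both converge almost everywhere. Integration by parts and Fatou's lemma give
\[
\int\sum_i|X_iu|^{p-2}X_iu\,X_i\varphi\,dx\le0
\]
for all Lipschitz $\varphi\ge0$ with compact support in $O$. The reverse inequality holds for $v$. Let $\varphi=\max\{u-v-t,0\}$ in $K$ and $\varphi=0$ elsewhere, with $t$ slightly below $\max_K(u-v)$. Subtracting the two inequalities and using strict monotonicity, we get $X\varphi=0$ almost everywhere. Then $\int\varphi\,dx=-\int x_1X_1\varphi\,dx=0$, which is false.
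\end{rmk}

\end{document}
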